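\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fourier-Bessel heat kernel with absolute constants]{Fourier-Bessel heat kernel estimates\\ with absolute constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the Fourier-Bessel heat kernel from both sides, for all times, all space arguments and all orders $\nu>-1$, with constants that do not depend on $\nu$. The kernel changes its form at an explicit critical time $t_*$. Before that time it is given by the reflection principle, up to a relative error $O(t/t_*)$. As an application we get dimension-free estimates of the exit time density of Brownian motion from a ball.
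\end{abstract}

\maketitle

\section{Introduction}

For $\nu>-1$ let $\lambda_k=\lambda_{k,\nu}$, $k\geq1$, be the positive zeros of the Bessel function $J_\nu$ in increasing order. The Fourier-Bessel heat kernel
\[
G_t(x,y)=G^\nu_t(x,y)=2(xy)^{-\nu}\sum_{k=1}^\infty e^{-\lambda_k^2t}\,\frac{J_\nu(\lambda_kx)J_\nu(\lambda_ky)}{J_{\nu+1}(\lambda_k)^2},\qquad x,y\in(0,1),\ t>0,
\]
is the heat kernel of $L=\frac{d^2}{dx^2}+\frac{2\nu+1}{x}\frac{d}{dx}$ with the Dirichlet condition at $1$, taken with respect to $m(dx)=x^{2\nu+1}dx$. The heat kernel of $L$ on $(0,\infty)$ and the normalized ground state on $(0,1)$ are
\[
W_t(x,y)=\frac{(xy)^{-\nu}}{2t}\exp\Big(-\frac{x^2+y^2}{4t}\Big)I_\nu\Big(\frac{xy}{2t}\Big),\qquad
\phi(x)=\frac{\sqrt2\,J_\nu(\lambda_1x)}{x^{\nu}J_{\nu+1}(\lambda_1)}.
\]
Ma{\l}ecki, Serafin and Zorawik \cite{MSZ} proved that $G_t(x,y)$ is comparable with
\begin{equation}\label{eq:MSZ}
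\frac{(1+t)^{\nu+2}}{(t+xy)^{\nu+1/2}}\Big(1\wedge\frac{(1-x)(1-y)}{t}\Big)\frac1{\sqrt t}\exp\Big(-\frac{(x-y)^2}{4t}-\lambda_1^2t\Big),
\end{equation}
with constants depending on $\nu$. We remove this dependence. A different expression is needed for that, because the ratio of the best upper and lower constants for \eqref{eq:MSZ} grows at least exponentially in $\nu$ (Remark \ref{rem:gap}).

Throughout the paper the constants in $\lesssim$, $\approx$ and $O(\cdot)$ are \emph{absolute}, unless a parameter is indicated. Put
\[
N=\nu+2,\qquad \eps=N^{-2/3},\qquad t_x=\frac{\sqrt{1-x^2+\eps}}{2N},\qquad t_*=t_*(x,y)=t_x+t_y .
\]

\begin{theorem}\label{thm:main}
Let $\nu>-1$ and $x,y\in(0,1)$. For $0<t\leq t_*$,
\begin{equation}\label{eq:small}
G_t(x,y)\approx\Big(1\wedge\frac{(1-x)(1-y)(t_*-t+\eps^2)}{t\,t_*}\Big)W_t(x,y).
\end{equation}
For $t\geq t_*$,
\begin{equation}\label{eq:large}
G_t(x,y)\approx\Big(1+\frac{\eps^2}{t-t_*+\eps^3(t_x\wedge t_y)^{-1/2}}+\frac{x^2y^2}{\nu+1}\,e^{-(\lambda_2^2-\lambda_1^2)t}\Big)e^{-\lambda_1^2t}\phi(x)\phi(y).
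\end{equation}
Moreover,
\begin{equation}\label{eq:phi}
\phi(x)\approx\begin{cases}\sqrt{\nu+1}\,(1-x),&-1<\nu\leq1,\\[2pt]
\sqrt\eps\,\big(1\wedge\frac{1-x}{\eps}\big)\,e^{\lambda_1^2t_x}\,W_{t_x}(x,1),&\nu\geq1.\end{cases}
\end{equation}
\end{theorem}

The second term in the bracket in \eqref{eq:large} matters only for large $\nu$, and the third only for $\nu$ close to $-1$. For fixed $\nu$ the quantities $\eps$, $t_x$, $t_*$ are comparable with $1$, and we recover \eqref{eq:MSZ}. All the Bessel functions can be eliminated from the right-hand sides, leaving only $\lambda_1$ and $\lambda_2$, by means of \eqref{eq:phi} and the classical estimates \eqref{eq:I} below.

When $t$ is small compared with $t_*$, the constants can be taken close to $1$.

\begin{theorem}\label{thm:asymp}
For $\nu>-1$, $x,y\in(0,1)$ and $0<t\leq t_*$,
\[
G_t(x,y)=\Big(1-e^{-(1-x)(1-y)/t}\Big)W_t(x,y)\Big(1+O\Big(\frac t{t_*}\Big)\Big).
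\]
\end{theorem}

The order of this error cannot be improved (Remark \ref{rem:rate}).

The following picture, which is not used in the proofs, explains the time $t_*$. For large $\nu$ the square of a Bessel bridge stays close to a parabola. The parabolas tangent to the level $1$ are $1-4\nu^2(s-s_0)^2$, and they need time about $t_*$ to pass from $x^2$ to $y^2$ through the point of tangency. A shorter bridge has no difficulty in avoiding the barrier. A longer one has to move along it, at distance of order $\eps$. This is the Airy scale found by Ferrari and Spohn \cite{FS} for Brownian motion conditioned to avoid a curved barrier.

Estimates of $G_t$ with different exponents in the lower and upper bounds are due to Nowak and Roncal \cite{NR1,NR2}. After \cite{MSZ}, the exact exponent was obtained for the Dirichlet heat kernel of a ball \cite{MS} and for the density of the exit time of a Bessel process \cite{S1}. Fourier-Dini expansions were treated in \cite{LN}. Asymptotic formulas with error terms are known for that exit time \cite{S1}, for the ball \cite{S2}, for the Bessel heat kernel of a half-line \cite{B}, and for Bessel bridges below a linear barrier \cite{CP}. In all these works the order or the dimension is fixed. For fixed $\nu$, the limiting case $y\to1$ of Theorem \ref{thm:asymp} is essentially contained in \cite[Section 4]{S1}, and the proofs there also give expansions of the kernel in parts of the range. Dependence on the parameters was studied by Nowak, Plewa and Szarek \cite{NPS} for the related Jacobi heat kernel. Their explicit upper and lower constants differ by a factor exponential in the parameters, and they leave aside the question of the optimal form of the estimate. Theorem \ref{thm:main} answers that question in the Fourier-Bessel setting. We do not compute numerical values of our constants.

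In probabilistic terms, $G_t$ is the transition density of the diffusion $R$ generated by $L$ and killed at $1$. This diffusion is the Bessel process of index $\nu$ run at double speed, reflected at $0$ if $\nu<0$. If it is also killed at $0$, the density for an index $\mu\in\mathbf R$ is $(xy)^{|\mu|-\mu}G_t^{|\mu|}(x,y)$, see \cite{MSZ}. So our results cover this case too, uniformly in $\mu$. Next, the density of the hitting time of $1$ by $R$ is $q(t,x)=\lim_{y\to1}G_t(x,y)/(1-y)$, see \cite[Theorem 3.1]{S1}. Since $t_y\to\eps^2/2$ as $y\to1$ and $\phi'(1)=-\sqrt2\lambda_1$, Theorem \ref{thm:main} gives the following.

\begin{corollary}
For $\nu\geq-1/2$ and $x\in(0,1)$,
\[
q(t,x)\approx\begin{cases}\dfrac{(1-x)(t_x-t+\eps^2)}{t\,t_x}\,W_t(x,1),&0<t\leq t_x+\eps^2/2,\\[10pt]
\lambda_1\,\phi(x)\,e^{-\lambda_1^2t},&t>t_x+\eps^2/2.\end{cases}
\]
\end{corollary}

For $\nu=d/2-1$, the function $t\mapsto\frac12q(t/2,|z|)$ is the density of the exit time from the unit ball of $\mathbf R^d$ for standard Brownian motion started at $z$. Thus we obtain estimates of this density with constants independent of $d$.

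Section \ref{sec:prel} contains the facts on modified Bessel functions and Bessel bridges that we need. Theorem \ref{thm:asymp} is proved in Section \ref{sec:asymp} and Theorem \ref{thm:main} in Section \ref{sec:main}. There Proposition \ref{prop:small} deals with $t\leq t_*$, and Propositions \ref{prop:large} and \ref{prop:bounded} with $t\geq t_*$.

\section{Preliminaries}\label{sec:prel}

We write $u=1-x$ and $v=1-y$. The following relations are used without comment:
\[
N^2\eps^3=1,\qquad N\eps\leq\frac1\eps,\qquad\frac{\eps^2}2\leq t_x\leq\frac1N<1,\qquad N^2t_x^2\approx u+\eps .
\]

\subsection{Modified Bessel functions of the first kind}
For $z>0$ one has
\begin{equation}\label{eq:I}
I_\nu(z)\approx\begin{cases}\dfrac{(\nu+1+z^2)\,z^\nu e^z}{(1+z)^{\nu+5/2}},&-1<\nu\leq1,\\[10pt]
\dfrac{e^{\sqrt{\nu^2+z^2}}}{(\nu^2+z^2)^{1/4}}\Big(\dfrac{z}{\nu+\sqrt{\nu^2+z^2}}\Big)^\nu,&\nu\geq1.\end{cases}
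\end{equation}
The first line comes from the power series and the expansion at infinity. The second is Debye's approximation with Olver's error bound \cite[Chapter 10, \S7]{O}; our proofs do not use it. We work mostly with the logarithmic derivative of $I_\nu$. The first estimate in the next lemma is of the type given by Amos \cite{A}.

\begin{lemma}\label{lem:I}
Let $f(z)=f_\nu(z)=zI_\nu'(z)/I_\nu(z)$. For $\nu>-1$ and $z>0$,
\[
\sqrt{z^2+N^2}-2\leq f(z)\leq\sqrt{z^2+N^2},\qquad \big|f(z)+\tfrac12-z\big|\lesssim N\wedge\frac{N^2}z .
\]
\end{lemma}

\begin{proof}
Bessel's equation gives $zf'=z^2+\nu^2-f^2$, and $f(0+)=\nu$. Hence $f$ decreases wherever it exceeds the increasing function $\sqrt{z^2+\nu^2}$, and so it never does. This proves the upper bound, as $|\nu|\leq N$. Let $S=\sqrt{z^2+(\nu+1)^2}$. By the recurrence relations and the bound $f_{\nu+1}\leq S$,
\[
f_\nu=\nu+\frac{zI_{\nu+1}}{I_\nu}=\nu+\frac{z^2}{f_{\nu+1}+\nu+1}\geq\nu+\frac{z^2}{S+\nu+1}=S-1\geq\sqrt{z^2+N^2}-2 .
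\]
In particular $h=f+\frac12-z$ satisfies $|h|\lesssim N$. The equation for $f$ becomes
\[
(e^{2z}h)'=\frac{e^{2z}}z\big(\nu^2-\tfrac14+h-h^2\big)=O\Big(\frac{N^2e^{2z}}z\Big).
\]
Integrating from $1$ we get $|h(z)|\lesssim N^2/z$ for $z\geq1$. For $z<1$ this follows from $|h|\lesssim N$.
\end{proof}

\subsection{Bessel bridges}
Set
\[
w_t(x,y)=(xy)^{\nu+1/2}W_t(x,y),\qquad g_t(x,y)=(xy)^{\nu+1/2}G_t(x,y),\qquad P_t(x,y)=\frac{G_t(x,y)}{W_t(x,y)} .
\]
Both $w$ and $g$ satisfy the Chapman-Kolmogorov equation with respect to Lebesgue measure. Given $t,x,y$, let $(Y_s)_{0\leq s\leq t}$ under $\pr$ be the bridge of $R$ from $y$ to $x$, see \cite{PY}, and let $T$ be its hitting time of $1$. Then $P_t(x,y)=\pr(T>t)$. For stopping times $\sigma$ bounded by a constant smaller than $t$, the strong Markov property gives
\begin{equation}\label{eq:Markov}
P_t(x,y)=\ex\big[P_{t-\sigma}(x,Y_\sigma);\,\sigma<T\big].
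\end{equation}
The function $P_t$ is symmetric. It is nonincreasing in each variable, as one sees by letting two bridges with the same endpoint coalesce when they meet. Away from the origin,
\[
dY_s=\sqrt2\,dB_s+b(t-s,x,Y_s)\,ds,
\]
where $B$ is a standard Brownian motion and
\[
b(t,x,z)=2\partial_z\log w_t(x,z)=-\frac zt+\frac{2f(xz/2t)+1}{z}.
\]

Lemma \ref{lem:I} yields two descriptions of this drift, valid for $0<x\leq1$ and $t,z>0$:
\begin{align}
b(t,x,z)&=\frac{x-z}t+O\Big(\frac Nz\wedge\frac{N^2t}{xz^2}\Big),\label{eq:b1}\\
b(t,x,z)&=-\beta(t,x)+(1-z)\Big(\frac1t+\frac{2\kappa N}z\Big)+\frac\vartheta z,\qquad0\leq\kappa\leq1,\quad|\vartheta|\leq3.\label{eq:b2}
\end{align}
Here $\kappa$ and $\vartheta$ depend on all the variables, and
\begin{equation}\label{eq:beta}
\beta(t,x)=\frac{1-\sqrt{x^2+4N^2t^2}}t=\frac{4N^2(t_x^2-t^2)-\eps}{t\big(1+\sqrt{x^2+4N^2t^2}\big)} .
\end{equation}
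To obtain \eqref{eq:b2}, write $b=-z/t+\sqrt{4N^2/z^2+x^2/t^2}+\vartheta/z$ and use that $a\mapsto\sqrt{a^2+x^2/t^2}$ has derivative in $[0,1]$ for $a>0$.

\begin{lemma}\label{lem:beta}
We have $\beta(t,x)\leq u/t$ and
\begin{align}
-8N^2(t-t_x)^+-\eps/t\leq\beta(t,x)&\leq8N^2(t_x-t)^+\,t_x/t,&&t>0,\label{eq:beta1}\\
\beta(t,x)&\geq N^2(t_x-t),&&0<t\leq t_x-\eps^2,\label{eq:beta2}\\
\beta(r,x)&\leq4\beta(t,x)^++12N^2(t-r),&&t/2\leq r\leq t.\label{eq:beta3}
\end{align}
\end{lemma}

\begin{proof}
The first bound and \eqref{eq:beta1} can be read off from \eqref{eq:beta}. Let $n(t)$ be the numerator of the last fraction in \eqref{eq:beta}. The denominator is at least $t$, and it is at most $2t$ when $n(t)\geq0$. If $t\leq t_x-\eps^2$, then $2N^2t_x(t_x-t)\geq\eps$. Hence $n(t)\geq2N^2t_x(t_x-t)$, which gives \eqref{eq:beta2}. Finally, \eqref{eq:beta3} follows from $\beta(r,x)\leq\big(n(t)^++4N^2(t^2-r^2)\big)/r$ and $n(t)^+\leq2t\beta(t,x)^+$.
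\end{proof}

\section{Proof of Theorem \ref{thm:asymp}}\label{sec:asymp}

We start by comparing the point $y$ with its mirror image $2-y$. This substitute for the reflection principle comes from \cite{MSZ} and was refined in \cite{S1}. Here we keep track of the order $\nu$.

\begin{lemma}\label{lem:refl}
For $x\in(0,1)$, $y\in[1/2,1)$ and $t>0$,
\begin{equation}\label{eq:refl1}
\Big|\log\big(1-P_t(x,y)\big)+\frac{uv}t\Big|\lesssim v\Big(N\wedge\frac{N^2t}x\Big).
\end{equation}
Moreover, there is an absolute constant $K_0\geq2$ such that for all $x,y\in(0,1)$,
\begin{equation}\label{eq:refl2}
P_t(x,y)\gtrsim1\wedge v\beta(t,x)\qquad\text{if }\ \beta(t,x)\geq K_0/\eps .
\end{equation}
\end{lemma}

\begin{proof}
Let $y\geq1/2$. Let $T_1$ be the hitting time of $1$ by $R$, and write $\ex_x$ for the expectation when $R$ starts from $x$. The Hunt formula and the strong Markov property give
\begin{align*}
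\big(1-P_t(x,y)\big)w_t(x,y)&=x^{\nu+1/2}\,\ex_x\big[w_{t-T_1}(1,y);\,T_1<t\big],\\
w_t(x,2-y)&=x^{\nu+1/2}\,\ex_x\big[w_{t-T_1}(1,2-y);\,T_1<t\big].
\end{align*}
Put
\[
\Delta(r,\xi)=\log\frac{w_r(\xi,2-y)}{w_r(\xi,y)}=\frac12\int_{1-v}^{1+v}b(r,\xi,z)\,dz .
\]
Dividing the two identities, we find
\begin{equation}\label{eq:Delta}
\Delta(t,x)-\sup_{r\leq t}\Delta(r,1)\leq\log\big(1-P_t(x,y)\big)\leq\Delta(t,x)-\inf_{r\leq t}\Delta(r,1).
\end{equation}
By \eqref{eq:b1}, $\Delta(r,\xi)=-(1-\xi)v/r+O\big(v(N\wedge N^2r/\xi)\big)$, and \eqref{eq:refl1} follows.

By \eqref{eq:b2}, $\Delta(r,\xi)=-v\beta(r,\xi)+O(v+Nv^2)$. Since $\beta(r,1)\leq0$, we get
\[
\log\big(1-P_t(x,y)\big)\leq-v\big(\beta-C(1+Nv)\big),\qquad\beta=\beta(t,x),
\]
with an absolute constant $C\geq1$. Take $K_0=4C$. If $\beta\geq K_0/\eps$ and $v\leq1/\beta$, then $v\leq\eps/2$ and $C(1+Nv)\leq2C/\eps\leq\beta/2$. Thus $P_t(x,y)\geq1-e^{-v\beta/2}$. For $v>1/\beta$ we use the monotonicity of $P_t$.
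\end{proof}

\begin{lemma}\label{lem:box}
Let $x,y\in(0,1)$, $t>0$ and $A=36\big(\beta(t,x)^++t^{-1/2}+\eps^{-1}\big)$. Then
\begin{equation}\label{eq:upper}
P_t(x,y)\lesssim Av .
\end{equation}
More precisely, if $v<1/A$ and $\sigma=A^{-2}\wedge\inf\{s:1-Y_s\notin(0,1/A)\}$, then
\[
\pr(\sigma<T)+A^2\,\ex\sigma\lesssim Av .
\]
\end{lemma}

\begin{proof}
It is enough to prove the second claim. For $s\leq\sigma$ we have $Y_s\in[1/2,1]$ and $s\leq\eps^2\wedge t/2$. So \eqref{eq:b2} and \eqref{eq:beta3} give
\[
-b(t-s,x,Y_s)\leq4\beta(t,x)^++12/\eps+6\leq A/2 .
\]
Let $F(\xi)=1-e^{-A\xi}$. Up to time $\sigma$, the drift of $F(1-Y_s)$ is $F''-bF'\leq-A^2/(2e)$. Therefore
\[
\ex F(1-Y_\sigma)+\frac{A^2}{2e}\,\ex\sigma\leq F(v)\leq Av .
\]
On $\{\sigma<T\}$, either $F(1-Y_\sigma)=1-1/e$ or $A^2\sigma=1$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
Let $U_t(x,y)=1-e^{-uv/t}$. We have to show that $|P_t/U_t-1|\lesssim t/t_*$. By symmetry we assume $x\leq y$, so that $N^2t_*^2\approx u+\eps$. Note also that $t\leq t_*\leq2/N<2$.

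\emph{Case 1: $u\geq\sqrt t/3$.} We first check that
\[
\eta:=\frac tu\Big(N\wedge\frac{N^2t}x\Big)\lesssim\frac t{t_*}.
\]
For $x\leq1/2$ we have $\eta\leq2Nt\leq4t/t_*$. For $x>1/2$ it suffices to show $N^2t\,t_*\lesssim u$. If $u\geq\eps$, this follows from $N^2t_*^2\approx u$. If $u<\eps$, then $t\leq t_*\approx\eps^2$ and $N^2t\,t_*\approx t/\eps\lesssim\sqrt t\leq3u$.

Suppose $y\geq1/2$. By \eqref{eq:refl1}, $P_t(x,y)=1-e^{-\theta uv/t}$ with $\theta\geq0$ and $|\theta-1|\lesssim\eta$. By concavity $P_t/U_t$ lies between $1$ and $\theta$, which is what we need.

Suppose $y<1/2$. Then $1-U_t\leq e^{-1/(4t)}$, and in particular $U_t\approx1$. By monotonicity and \eqref{eq:refl1},
\[
1-P_t(x,y)\leq1-P_t(x,1/2)\leq\exp\Big(-\frac1{4t}+CN\Big).
\]
If $8CNt\leq1$, then $|P_t-U_t|\leq e^{-1/(8t)}\lesssim t/t_*$. Otherwise $t/t_*\gtrsim1$ and the claim is trivial.

\emph{Case 2: $u<\sqrt t/3$.} Now $x>1/2$ and $u^4\leq t_*^2\lesssim\eps^3(u+\eps)$. Hence $u\lesssim\eps$ and $t_*\approx\eps^2$. Also $U_t(x,y)\approx uv/t$ and $N^2t^{3/2}=(t/\eps^2)^{3/2}\lesssim t/t_*$. It is therefore enough to prove
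\begin{equation}\label{eq:case2}
|P_t(x,y)-U_t(x,y)|\lesssim N^2\sqrt t\,uv .
\end{equation}
We apply \eqref{eq:refl1} with $x$ as the reflected point. Since the exponential function is $1$-Lipschitz on $(-\infty,0]$, we get
\begin{equation}\label{eq:onefactor}
|P_r(x,z)-U_r(x,z)|\lesssim N^2ru,\qquad z\in[1/2,1),\ r>0 .
\end{equation}
In the present case the constant of Lemma \ref{lem:box} satisfies $A\approx t^{-1/2}$, because $\beta(t,x)\leq u/t$. If $v\geq1/A$, then \eqref{eq:onefactor} implies \eqref{eq:case2}.

Let $v<1/A$ and take $\sigma$ from Lemma \ref{lem:box}. The function $U=U_r(x,z)$ vanishes at $z=1$ and satisfies
\[
\partial_rU=\partial_z^2U+\frac{x-z}r\,\partial_zU,\qquad|\partial_zU|\leq\frac ur\quad(z\leq1).
\]
By \eqref{eq:b1}, $b(r,x,z)=(x-z)/r+O(N^2r)$ for $z\geq1/2$. It\^o's formula thus gives
\[
U_t(x,y)=\ex\big[U_{t-\sigma}(x,Y_\sigma);\,\sigma<T\big]+O(N^2u\,\ex\sigma).
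\]
We subtract this from \eqref{eq:Markov}, and use \eqref{eq:onefactor} and Lemma \ref{lem:box}:
\[
|P_t(x,y)-U_t(x,y)|\lesssim N^2u\big(t\,\pr(\sigma<T)+\ex\sigma\big)\lesssim N^2\sqrt t\,uv .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:rate}
As $x\to0$, $\Delta(t,x)$ tends to $-v/t+(\nu+\frac12)\log\frac{1+v}{1-v}$. Since $\Delta(r,1)=O(vN^2r)$, it follows from \eqref{eq:Delta} that
\[
\lim_{y\to1}\lim_{x\to0}\frac{P_t(x,y)}{U_t(x,y)}=1-(2\nu+1)t+O(N^2t^2).
\]
Here $t_*\approx1/N$. So for $\nu\geq0$ and small $t/t_*$, the error in Theorem \ref{thm:asymp} is exactly of order $t/t_*$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Theorem \ref{thm:asymp} there is an absolute constant $\delta\in(0,1/2]$ such that
\begin{equation}\label{eq:early}
P_t(x,y)\lesssim1\wedge\frac{uv}t\quad\text{for }t\leq t_*,\qquad\quad P_t(x,y)\approx1\wedge\frac{uv}t\quad\text{for }t\leq\delta t_* .
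\end{equation}
The main idea in the rest of the proof is to cut the path at times $t_x$ and $t-t_y$. The next two lemmas show that $z\mapsto g_{t_x}(x,z)$ has a simple shape: it is roughly Gaussian, centred at the boundary point $1$, of width $\sqrt{t_x}$.

\begin{lemma}\label{lem:crit}
Let $K\geq1$ and $x,y\in(0,1)$. If $|t-t_x|\leq K\eps^2$ and $t\geq\eps^2/K$, then
\[
P_t(x,y)\gtrsim_K\Big(1\wedge\frac u\eps\Big)\Big(1\wedge\frac v\eps\Big).
\]
\end{lemma}

\begin{proof}
All constants in this proof may depend on $K$. We first find $t'\gtrsim\eps^2$ such that $\tau:=t-t'\approx\eps^2$ and
\begin{equation}\label{eq:tprime}
P_{t'}(x,1-\eps/4)\gtrsim1\wedge\frac u\eps .
\end{equation}
If $t_x\geq(K+K_0+1)\eps^2$, take $t'=t_x-(K+K_0)\eps^2$ and apply \eqref{eq:beta2} and \eqref{eq:refl2}. Otherwise $t\approx\eps^2$. We then take $t'=\delta\eps^2/K\leq t/2$ and apply \eqref{eq:early}, which is allowed because $t_*\geq\eps^2$ for every pair of points.

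For $s\leq\tau$ let
\[
X_s=\frac{1-Y_s}\eps-\frac s{4\tau}.
\]
While $0<X_s<1/4$ we have $0<1-Y_s<\eps/2$. At such times \eqref{eq:b2} and \eqref{eq:beta1} give
\[
b(t-s,x,Y_s)\leq\frac{8K}\eps+\frac\eps{t'}+\frac\eps2\Big(\frac1{t'}+4N\Big)+6\lesssim\frac1\eps .
\]
So the drift of $X$ is then at least $-D\eps^{-2}$, where $D=D(K)>0$, and $d\langle X\rangle_s=2\eps^{-2}ds$.

Fix a nondecreasing $C^2$ function $F$ on $[0,\infty)$ which equals $e^{D\xi}-1$ for $\xi\leq1/8$ and is constant for $\xi\geq1/5$. Then $F''-DF'\geq-D'F$ for some $D'=D'(K)>0$. The process $F(X_s)$ is locally constant when $Y_s\leq1/2$, so It\^o's formula applies to it. It shows that $e^{D's/\eps^2}F(X_s)$, stopped at the first zero of $X$, is a submartingale. Hence
\[
\pr\big(X>0\text{ on }[0,\tau]\big)\gtrsim F(v/\eps)\gtrsim1\wedge\frac v\eps .
\]
On this event $T>\tau$ and $Y_\tau<1-\eps/4$. We conclude by \eqref{eq:Markov}, monotonicity and \eqref{eq:tprime}.
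\end{proof}

\begin{lemma}\label{lem:shape}
Let $x\in(0,1)$ and $z_0\in(0,1/2]$. There is $C$, depending only on $z_0$, such that
\[
\frac1C\exp\Big(-\frac{C(1-z)^2}{t_x}\Big)\leq\frac{w_{t_x}(x,z)}{w_{t_x}(x,1)}\leq C\exp\Big(-\frac{(1-z)^2}{16t_x}\Big),\qquad z\geq z_0 .
\]
If $\nu\geq1$, the upper bound holds for all $z>0$ with an absolute constant.
\end{lemma}

\begin{proof}
Write $t=t_x$. By \eqref{eq:beta}, $|\beta(t,x)|\leq\eps/t\leq\sqrt{2/t}$. Since $1<N\leq1/t$, formula \eqref{eq:b2} takes the form
\[
2\partial_z\log w_t(x,z)=\gamma(z)\frac{1-z}t+O\Big(\frac1{\sqrt t}+\frac1z\Big),\qquad1\leq\gamma(z)\leq1+\frac2z .
\]
For $z\geq z_0$ we integrate from $1$ to $z$ and absorb the term $O_{z_0}(|1-z|/\sqrt t)$ into the quadratic one. This gives both bounds, the upper one even with $8$ in place of $16$.

That upper bound uses only $\gamma\geq1$, so it also holds for $z\geq\sqrt t$, with an absolute constant. Let $\nu\geq1$ and $z<\sqrt t$. Since $f\geq\nu$, we have $b(t,x,z)\geq-z/t$, and hence $w_t(x,z)\leq e^{1/4}w_t(x,\sqrt t)$. It remains to note that $(1-z)^2\leq2(1-\sqrt t)^2+2t$.
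\end{proof}

\begin{proposition}\label{prop:small}
Estimate \eqref{eq:small} holds for all $\nu>-1$.
\end{proposition}

\begin{proof}
For $t\leq\delta t_*$ it follows from \eqref{eq:early}. So let $x\leq y$ and $\delta t_*\leq t\leq t_*$, in which case $t\approx t_x\approx t_*$.

If $u\leq\eps$, then $t_*\approx\eps^2$ and the claim reads $P_t(x,y)\approx uv/\eps^2$. This follows from \eqref{eq:early} and Lemma \ref{lem:crit}.

Let $u>\eps$. Then $u/(t\,t_*)\approx N^2$, and the claim becomes
\begin{equation}\label{eq:Theta}
P_t(x,y)\approx1\wedge v\Theta,\qquad\Theta=N^2\big((t_x-t)^++\eps^2\big).
\end{equation}
Indeed, for $v\geq\eps$ both $v\Theta$ and $vN^2(t_*-t+\eps^2)$ are at least $1$. For $v<\eps$ they are comparable, because $t_y\approx\eps^2$.

The upper bound in \eqref{eq:Theta} follows from \eqref{eq:upper}, since $A\lesssim\Theta$ by \eqref{eq:beta1}. For $t\leq t_x-K_0\eps^2$ the lower bound follows from \eqref{eq:beta2} and \eqref{eq:refl2}. For $|t-t_x|\leq K_0\eps^2$ it follows from Lemma \ref{lem:crit}.

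It remains to show that $P_t(x,y)\gtrsim1$ when $t_x+K_0\eps^2\leq t\leq t_x+t_y$. Increasing $y$ decreases both $P_t(x,y)$ and $t_y$, and $t_y\to\eps^2/2$ as $y\to1$. So we may assume that $t=t_x+t_y$. Then $t_y\geq2\eps^2$, and hence $u\geq v\geq\eps$. Put $\psi(z)=w_{t_x}(x,z)w_{t_y}(y,z)$ and $\rho=\sqrt{t_y}/4\in[\eps/4,1/4]$. The Chapman-Kolmogorov equation and Lemma \ref{lem:crit} give
\[
P_t(x,y)=\frac{\int_0^1P_{t_x}(x,z)P_{t_y}(y,z)\psi(z)\,dz}{\int_0^\infty\psi(z)\,dz}\gtrsim\frac{\int_0^{1-\rho}\psi(z)\,dz}{\int_0^\infty\psi(z)\,dz}.
\]
Since $t_y\leq t_x$, Lemma \ref{lem:shape} with $z_0=1/2$ yields
\[
\int_{1-\rho}^\infty\psi(z)\,dz\lesssim\rho\,\psi(1)\lesssim\int_{1-2\rho}^{1-\rho}\psi(z)\,dz .
\]
Thus $P_t(x,y)\gtrsim1$.
\end{proof}

\begin{proposition}\label{prop:large}
Estimates \eqref{eq:large} and \eqref{eq:phi} hold for $\nu\geq1$.
\end{proposition}

\begin{proof}
We work in $L^2((0,1),dz)$ with the Dirichlet operator
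\[
H=-\frac{d^2}{dz^2}+Q,\qquad Q(z)=\big(\nu^2-\tfrac14\big)(z^{-2}-1).
\]
Note that $Q(z)\geq N^2(z^{-2}-1)/12\geq N^2(1-z)/6$, and that $Q(z)\lesssim N^2(1-z)$ for $z\geq1/2$. The semigroup $e^{-\tau H}$ has the positive kernel $e^{(\nu^2-1/4)\tau}g_\tau$. The lowest eigenvalue of $H$ is $\Lambda=\lambda_1^2-\nu^2+\frac14\geq0$, with normalized eigenfunction $\varphi(z)=z^{\nu+1/2}\phi(z)$.

\emph{Step 1: the semigroup.} For $\eps/4\leq r\leq1/2$ let $\chi_r(z)=\sin(\pi(1-z)/r)\,\mathbf 1_{(1-r,1)}(z)$. We have $\|\chi_r\|_2^2=r/2$, and the Rayleigh quotient of $\chi_r$ is $O(r^{-2}+N^2r)=O(N^2r)$. Taking $r=\eps/4$ we get $\Lambda\lesssim\eps^{-2}$. Jensen's inequality for the spectral measure of $\chi_r$ gives
\begin{equation}\label{eq:Jensen}
\langle\chi_r,e^{-\tau H}\chi_r\rangle\geq\frac r2\,e^{-CN^2r\tau}.
\end{equation}
In the other direction, the Feynman-Kac formula shows that for $\tau\leq\eps^2$
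\[
e^{-\tau H}1(z)\leq\ex\exp\Big(-\frac{N^2}6\int_0^\tau(1-z+\sqrt2B_s)\,ds\Big)=\exp\Big(-\frac{N^2\tau(1-z)}6+\frac{N^4\tau^3}{108}\Big),
\]
and here $N^4\tau^3\leq1$. Integrating in $z$, and using the spectral theorem for $\tau\geq\eps^2$, we obtain
\begin{equation}\label{eq:content}
\langle1,e^{-\tau H}1\rangle\lesssim\begin{cases}\eps^3/\tau,&\tau\leq\eps^2,\\ \eps\,e^{-\Lambda\tau},&\tau\geq\eps^2.\end{cases}
\end{equation}

\emph{Step 2: the ground state.} Since $e^{-\Lambda\eps^2}\langle1,\varphi\rangle^2\leq\langle1,e^{-\eps^2H}1\rangle$, we have $\langle1,\varphi\rangle\lesssim\sqrt\eps$. From $\int(\varphi'^2+Q\varphi^2)=\Lambda\lesssim\eps^{-2}$ and $\varphi(1)=0$ we get
\[
\varphi(z)^2\lesssim\frac{1-z}{\eps^2},\qquad\int_0^1(z^{-2}-1)\varphi(z)^2\,dz\lesssim\eps .
\]
Hence, for a large absolute constant $K$, the set
\[
S=\{z:\ 1-z\geq\eps/K,\ \ z^{-2}-1\leq K\eps\}
\]
satisfies $\int_S\varphi^2\geq1/2$. On $S$ we have $z\geq(1+K)^{-1/2}$, $1-z\approx\eps$ and $\varphi\lesssim\eps^{-1/2}$. Therefore
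\begin{equation}\label{eq:S}
\langle\mathbf 1_S,\varphi\rangle\approx\langle1,\varphi\rangle\approx\sqrt\eps .
\end{equation}

\emph{Step 3: the kernel at time $t_x$.} Define
\[
a_x=\Big(1\wedge\frac u\eps\Big)w_{t_x}(x,1),\qquad k_x(z)=\frac{g_{t_x}(x,z)}{a_x}.
\]
We have $P_{t_x}(x,z)\lesssim(1\wedge u/\eps)\big(1+(1-z)/\sqrt{t_x}\big)$. This is trivial for $u\geq\eps$, and for $u<\eps$ it follows from \eqref{eq:early} because $t_x\approx\eps^2$. So Lemma \ref{lem:shape} gives $k_x(z)\lesssim e^{-(1-z)^2/(32t_x)}$. In particular
\begin{equation}\label{eq:kup}
k_x\lesssim1,\qquad\|k_x\|_1\lesssim\sqrt{t_x}.
\end{equation}
Lemmas \ref{lem:crit} and \ref{lem:shape} give the lower bounds
\begin{equation}\label{eq:klow}
k_x\gtrsim\mathbf 1_S,\qquad k_x\gtrsim\chi_r\quad\text{for }\ \eps/4\leq r\leq\sqrt{t_x}/2 .
\end{equation}
By \eqref{eq:S}--\eqref{eq:klow},
\begin{equation}\label{eq:ax}
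e^{-\lambda_1^2t_x}\varphi(x)=a_x\langle k_x,\varphi\rangle\approx a_x\sqrt\eps ,
\end{equation}
which is \eqref{eq:phi}.

\emph{Step 4: conclusion.} Let $x\leq y$ and $\tau=t-t_*\geq0$. We claim that
\begin{equation}\label{eq:J}
J:=\langle k_x,e^{-\tau H}k_y\rangle\approx\eps Me^{-\Lambda\tau},\qquad M=1+\frac{\eps^2}{\tau+\eps^3t_y^{-1/2}} .
\end{equation}
If $\tau\geq\eps^2$, then $M\approx1$. The upper bound follows from \eqref{eq:content} and \eqref{eq:kup}. For the lower bound,
\[
J\gtrsim\langle\mathbf 1_S,e^{-\tau H}\mathbf 1_S\rangle\geq e^{-\Lambda\tau}\langle\mathbf 1_S,\varphi\rangle^2\approx\eps\,e^{-\Lambda\tau}.
\]
If $\tau<\eps^2$, put $r=\frac12\min(\sqrt{t_y},\eps^3/\tau)\in[\eps/4,1/2]$. Then $\eps Me^{-\Lambda\tau}\approx r$. We have $J\leq\|k_x\|_\infty\|k_y\|_1\lesssim\sqrt{t_y}$, and $J\lesssim\eps^3/\tau$ by \eqref{eq:content}. So $J\lesssim r$. The bound $J\gtrsim r$ follows from \eqref{eq:klow} and \eqref{eq:Jensen}, since $N^2r\tau\leq1$. This proves \eqref{eq:J}.

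Finally, the Chapman-Kolmogorov equation, \eqref{eq:ax} and \eqref{eq:J} give
\[
g_t(x,y)=a_xa_y\,e^{-(\nu^2-1/4)\tau}J\approx Me^{-\lambda_1^2t}\varphi(x)\varphi(y).
\]
This is \eqref{eq:large}, because the third term in the bracket there is at most $1$.
\end{proof}

\begin{proposition}\label{prop:bounded}
Estimates \eqref{eq:large} and \eqref{eq:phi} hold for $-1<\nu\leq1$.
\end{proposition}

\begin{proof}
Now $\eps\approx1$ and $1/5<t_*<2$, so the second term in the bracket in \eqref{eq:large} is $O(1)$. Also $\lambda_1<\lambda_2\lesssim1$, because the zeros increase with the order \cite[\S15.6]{W}. Let $\alpha=\nu+1$. We will prove that $\phi(x)\approx\sqrt\alpha\,u$ and
\begin{equation}\label{eq:bounded}
G_t(x,y)\approx uv\big(\alpha e^{-\lambda_1^2t}+x^2y^2e^{-\lambda_2^2t}\big),\qquad t\geq1/5 .
\end{equation}
Together these give the proposition.

We work in $L^2((0,1),m)$. The functions $p_0(z)=1-z$ and $p_1(z)=z^2(1-z)$ satisfy $\|p_0\|^2\approx1/\alpha$ and $\langle p_0,p_1\rangle\approx\|p_1\|^2\approx\langle1,p_1\rangle\approx1$. By Proposition \ref{prop:small} and the first line of \eqref{eq:I},
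\begin{equation}\label{eq:fixed}
G_{1/10}(x,z)\approx u\big(\alpha p_0(z)+x^2p_1(z)\big).
\end{equation}
Integrating against $\phi$ we get $\phi(x)\approx u\big(\alpha\langle p_0,\phi\rangle+x^2\langle p_1,\phi\rangle\big)$. The function $\phi$ is decreasing, since $z^{2\nu+1}\phi'(z)$ vanishes at $0$ and has a negative derivative. So $\langle p_1,\phi\rangle\lesssim\phi(0)\approx\alpha\langle p_0,\phi\rangle$. Thus $\phi\approx\phi(0)p_0$, and the normalization gives $\phi\approx\sqrt\alpha\,p_0$.

Let $\tau=t-1/5$, and let $\mathcal G_\tau$ be the operator with kernel $G_\tau$. By positivity, $\mathcal G_\tau p_0\approx e^{-\lambda_1^2\tau}p_0$. The Chapman-Kolmogorov equation and \eqref{eq:fixed} now yield
\[
G_t(x,y)\approx uv\,\big\langle\alpha p_0+x^2p_1,\,\mathcal G_\tau(\alpha p_0+y^2p_1)\big\rangle\approx uv\big(\alpha e^{-\lambda_1^2t}+x^2y^2\langle p_1,\mathcal G_\tau p_1\rangle\big).
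\]
By the spectral theorem,
\[
\langle p_1,\mathcal G_\tau p_1\rangle\leq e^{-\lambda_1^2\tau}\langle p_1,\phi\rangle^2+e^{-\lambda_2^2\tau}\|p_1\|^2\lesssim\alpha e^{-\lambda_1^2t}+e^{-\lambda_2^2t}.
\]
This proves the upper bound in \eqref{eq:bounded}. We have also shown that $G_t(x,y)\gtrsim uv\,\alpha e^{-\lambda_1^2t}$, which for $\nu\geq0$ is the whole lower bound.

For $\nu<0$, killing the process at $0$ decreases the kernel. Applying the last bound to the order $-\nu\in(0,1)$, we get
\[
G^\nu_t(x,y)\geq(xy)^{-2\nu}G_t^{-\nu}(x,y)\gtrsim x^2y^2\,uv\,\exp(-\lambda_{1,-\nu}^2t).
\]
The functions $J_\nu$ and $J_{-\nu}$ are independent solutions of the same equation, so $\lambda_{1,-\nu}<\lambda_{2,\nu}$ by Sturm's separation theorem. This gives the remaining term in \eqref{eq:bounded}.
\end{proof}

Propositions \ref{prop:small}, \ref{prop:large} and \ref{prop:bounded} together prove Theorem \ref{thm:main}.

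\begin{remark}\label{rem:gap}
As $t\to\infty$, the quotient of $G_t(x,y)$ by \eqref{eq:MSZ} tends to $\phi(x)\phi(y)/(uv)$. Letting $x=y$ tend to $0$ and to $1$, we see that the ratio of the best upper and lower constants for \eqref{eq:MSZ} is at least
\[
\frac{\phi(0)^2}{\phi'(1)^2}=\Big(\frac{(\lambda_1/2)^\nu}{\Gamma(\nu+1)\,\lambda_1J_{\nu+1}(\lambda_1)}\Big)^2\gtrsim\frac1{\nu^3}\Big(\frac e2\Big)^{2\nu},\qquad\nu\geq1 .
\]
Here we used $\lambda_1>\nu$, $|J_{\nu+1}|\leq1$ and Stirling's formula.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} D.~E. Amos, \emph{Computation of modified Bessel functions and their ratios}, Math. Comp. 28 (1974), 239--251.

\bibitem{B} K. Bogus, \emph{Asymptotic behaviour of the Bessel heat kernels}, arXiv:1709.05796.

\bibitem{CP} L. Chiarini, E. Powell, \emph{Sharp barrier estimates for Bessel bridges}, arXiv:2511.13416.

\bibitem{FS} P.~L. Ferrari, H. Spohn, \emph{Constrained Brownian motion: fluctuations away from circular and parabolic barriers}, Ann. Probab. 33 (2005), 1302--1325.

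\bibitem{LN} B. Langowski, A. Nowak, \emph{On sharp heat kernel estimates in the context of Fourier-Dini expansions}, arXiv:2410.12732.

\bibitem{MS} J. Ma{\l}ecki, G. Serafin, \emph{Dirichlet heat kernel for the Laplacian in a ball}, Potential Anal. 52 (2020), 545--563.

\bibitem{MSZ} J. Ma{\l}ecki, G. Serafin, T. Zorawik, \emph{Fourier-Bessel heat kernel estimates}, J. Math. Anal. Appl. 439 (2016), 91--102; arXiv:1503.02226.

\bibitem{NPS} A. Nowak, P. Plewa, T.~Z. Szarek, \emph{A unified proof of sharp bounds for the Jacobi heat kernel with trace and estimates of multiplicative constants}, arXiv:2512.16306.

\bibitem{NR1} A. Nowak, L. Roncal, \emph{On sharp heat and subordinated kernel estimates in the Fourier-Bessel setting}, Rocky Mountain J. Math. 44 (2014), 1321--1342.

\bibitem{NR2} A. Nowak, L. Roncal, \emph{Sharp heat kernel estimates in the Fourier-Bessel setting for a continuous range of the type parameter}, Acta Math. Sin. (Engl. Ser.) 30 (2014), 437--444.

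\bibitem{O} F.~W.~J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, New York, 1974.

\bibitem{PY} J. Pitman, M. Yor, \emph{A decomposition of Bessel bridges}, Z. Wahrsch. Verw. Gebiete 59 (1982), 425--457.

\bibitem{S1} G. Serafin, \emph{Exit times densities of the Bessel process}, Proc. Amer. Math. Soc. 145 (2017), 3165--3178; arXiv:1505.07551.

\bibitem{S2} G. Serafin, \emph{Feeling boundary by Brownian motion in a ball}, Asymptot. Anal. 129 (2022), 379--412.

\bibitem{W} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
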